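\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\DST}{\textsc{Directed Steiner Tree}\xspace}
\newcommand{\MDST}{\textsc{Multi-Rooted Directed Steiner Tree}\xspace}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dst}{DST}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the $O(\log k)$-Approximation for\\
Directed Steiner Tree in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Friggstad and Mousavi that \DST with $k$
terminals has an $O(\log k)$-approximation in planar graphs, with costs on edges
or on nodes. Our algorithm neither guesses the optimal value nor scales the
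costs, and its analysis is one induction on the number of terminals. The
$O(R+\log k)$-approximation for $R$ roots follows by a direct reduction to a
single root.
\end{abstract}

\section{Introduction}

An instance of \DST (DST) consists of a digraph $G=(V,E)$ with non-negative edge
costs, a root $r\in V$, and a set $X\subseteq V\setminus\{r\}$ of $k\geq 1$
terminals. We seek a cheapest subgraph that contains a directed path (a
\emph{dipath}) from $r$ to each terminal. In the \emph{node-weighted} version,
the costs are on the nodes instead. All logarithms below are in base $2$.

In general digraphs, Halperin and Krauthgamer \cite{HK03} rule out an
$O(\log^{2-\varepsilon}n)$-approximation on $n$ nodes unless NP has
quasi-polynomial time Las Vegas algorithms. Charikar et al.\ \cite{CCC99} achieve
a ratio of $O(k^{\varepsilon})$ in polynomial time for each fixed
$\varepsilon>0$, and Grandoni, Laekhanukit, and Li \cite{GLL19} achieve
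$O(\log^2k/\log\log k)$ in quasi-polynomial time. The undirected problem is much
easier: it has a $(\ln 4+\varepsilon)$-approximation \cite{BGRS13}, and an
approximation scheme in planar graphs \cite{BKM09}.

Friggstad and Mousavi \cite{FM23} showed that planarity also helps in digraphs,
by giving an $O(\log k)$-approximation. If the optimal value $\opt$ is known,
they discard the nodes at distance more than $\opt$ from the root, buy a balanced
separator made of three shortest dipaths \cite{LT79,Tho04}, and recurse. The
difficulty is that every subinstance needs its own value of $\opt$, and guessing
these values independently takes quasi-polynomial time. To reach polynomial time,
they round the costs to polynomially bounded integers and pass an estimate of
$\opt$ down the recursion. Each call tries both halving the estimate and buying a
separator. The cost and the number of calls are then bounded by induction on the
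estimate and the number of terminals together.

Later work builds on this scheme. Chekuri et al.\ \cite{CJKZZ24} turn its
recursion tree into a tree embedding. They also show that an LP value can replace
the guess, but with ratio $O(\log^2k)$. Chekuri and Jain \cite{CJ26} extend the
scheme to length constraints and count the calls more briefly, while keeping the
rounded costs and the branching on the estimate. See \cite{HHJK26} for further
LP-based results in that setting. Every proof of the $O(\log k)$ bound that we
know of searches for $\opt$ in this way.

We show that the search is unnecessary. Split the terminals into two
\emph{arbitrary} halves, solve each half recursively, and take the union. Either
this union already meets the target ratio, or its cost divided by that ratio lies
between $\opt$ and $2\opt$, which is the estimate that the separator step needs.

\begin{theorem}\label{thm:main}
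There is a deterministic, strongly polynomial $(6\lceil\log k\rceil+1)$-approximation
for planar \DST, in both the edge-weighted and the node-weighted version.
\end{theorem}

Compared with \cite{FM23}, the proof has no scaling lemma, no estimate passed
between calls, no infeasible branches, and no two-parameter induction. It also
has no contracted subinstances, because every call works on the input graph. The
algorithm makes fewer than $4k^2$ calls, whereas the bound in \cite{FM23} is
$O(k^4\Delta)$ with $\Delta$ the largest rounded distance to a terminal.

The separator step itself (Lemma~\ref{lem:split}) is due to Friggstad and
Mousavi, and we prove it in the form we need. Our contribution is the way its
radius is chosen. Building a slightly too expensive solution from smaller
instances and then improving it is a familiar pattern in parameterized
algorithms, for example in Bodlaender's treewidth algorithm \cite{Bod96} and in
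iterative compression \cite{RSV04}. Here the improvement step uses only the cost
of that solution.

In \MDST there are $R$ roots, and each terminal may be reached from any of them.
Friggstad and Mousavi obtain a ratio of $O(R+\log k)$ by developing a multi-rooted
separator and repeating their induction. We derive this bound from the statement
of Theorem~\ref{thm:main}. For large $R$, the $O(\log^2k)$ bound of
\cite{CJKZZ24} is better.

\begin{theorem}\label{thm:multi}
There is a $(2R+6\lceil\log k\rceil-1)$-approximation for planar \MDST with $R$
roots, in both the edge-weighted and the node-weighted version.
\end{theorem}

\section{Preliminaries}

We work with node costs $c:V\to\mathbb{Q}_{\geq0}$ throughout, and write
$c(S):=\sum_{v\in S}c(v)$. This covers edge costs: subdivide each edge, move its
cost to the new node, and give the original nodes cost zero. The graph stays
planar.

In the single-rooted problem, we first delete the nodes that $r$ cannot reach (if
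one is a terminal, there is no solution). After that, $G$ and $r$ never change. A
set $S\subseteq V$ is \emph{feasible for $X$} if each node of $X$ is reachable
from $r$ in the induced subgraph $G[S]$. We denote the least cost of such a set by
$\opt(c,X)$. Clearly $\opt(c,Y)\leq\opt(c,X)$ when $Y\subseteq X$.

Let $d_c(v)$ be the least cost of an $r$--$v$ dipath, counting all of its nodes.
Dijkstra's algorithm computes these values and a \emph{shortest-path
arborescence}, that is, a spanning out-tree in which the dipath from $r$ to each
$v$ costs $d_c(v)$. If $S^*$ is an inclusion-wise minimal optimal set for $X$,
then every node of $S^*$ is reachable from $r$ in $G[S^*]$. Hence
\begin{equation}\label{eq:ball}
d_c(v)\leq\opt(c,X)\qquad\text{for all }v\in S^*,\text{ and in particular for all }v\in X.
\end{equation}

Connected components of a digraph always refer to its underlying undirected
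graph. As in \cite{FM23}, planarity enters through the following classical fact.
Appendix~\ref{app:sep} includes the standard proof.

\begin{theorem}[Lipton and Tarjan \cite{LT79}; Thorup {\cite[Lemma 2.3]{Tho04}}]\label{thm:sep}
Let $H$ be an undirected planar graph, $T$ a spanning tree of $H$ rooted at $r$,
and $X\subseteq V(H)$. In polynomial time one can find three paths of $T$ starting
at $r$, not necessarily distinct, such that each component left after deleting
their nodes from $H$ contains at most $|X|/2$ nodes of $X$.
\end{theorem}

\section{Planar DST}

We begin with the separator step. For $P\subseteq V$, let $c_P$ be the cost
function that is zero on $P$ and agrees with $c$ elsewhere.

\begin{lemma}[Splitting the terminals, after \cite{FM23}]\label{lem:split}
Given $c$, $X$, and a radius $D\geq\max_{t\in X}d_c(t)$, we can find in polynomial
time a set $P\subseteq V$ and a partition of $X\setminus P$ into non-empty sets
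$X_1,\ldots,X_h$, each of size at most $|X|/2$, such that:
\begin{itemize}
\item[(a)] $c(P)\leq 3D$, and every node of $P$ is reachable from $r$ in $G[P]$;
\item[(b)] if $D\geq\opt(c,X)$, then $\sum_{i=1}^h\opt(c_P,X_i)\leq\opt(c,X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B:=\{v:d_c(v)\leq D\}$, so $X\subseteq B$. Since $d_c$ does not decrease along
a shortest-path arborescence, the arborescence restricts to a spanning tree of
$G[B]$. Apply Theorem~\ref{thm:sep} to this tree, and let $P$ be the node set of
the three paths. Each is a dipath from $r$ of cost at most $D$, which gives (a).
Let $C_1,\ldots,C_h$ be the node sets of the components of $G[B\setminus P]$ that
meet $X$, and put $X_i:=X\cap C_i$. Then $|X_i|\leq|X|/2$.

For (b), take a minimal optimal set $S^*$. By \eqref{eq:ball}, $S^*\subseteq B$.
Consider a dipath in $G[S^*]$ from $r$ to some $t\in X_i$. It starts in $P$. After
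its last node in $P$ it stays in $B\setminus P$ and ends in $C_i$, so this final
part lies in $S^*\cap C_i$. By (a), the set $P\cup(S^*\cap C_i)$ is therefore
feasible for $X_i$. Thus $\opt(c_P,X_i)\leq c(S^*\cap C_i)$, and (b) follows because
the sets $C_i$ are disjoint.
\end{proof}

\subsection{Warm-up: Two ways to halve the terminals}

Suppose we can achieve ratio $\beta$ on half as many terminals. An arbitrary split
of $X$ needs no knowledge of $\opt$, and gives a solution of cost at most
$2\beta\cdot\opt$. Used alone, it doubles the ratio at every level. The split of
Lemma~\ref{lem:split} gives cost at most $(\beta+6)\cdot\opt$, but needs a radius
between $\opt$ and $2\opt$.

Whenever the first split misses the target $(\beta+6)\cdot\opt$, its cost lies
between $(\beta+6)\cdot\opt$ and $2\beta\cdot\opt$. Dividing this cost by $\beta+6$
gives a valid radius for the second. We cannot tell whether the first split has
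missed the target, so we run both.

\subsection{The polynomial-time algorithm}

Algorithm~\ref{alg:dst} carries this out. The maximum in line~\ref{line:radius}
only ensures that Lemma~\ref{lem:split} applies.

\begin{algorithm}[H]
\caption{$\dst(c,X)$}\label{alg:dst}
\textbf{Input:} Node costs $c$ and a non-empty set $X$ of terminals.\\
\textbf{Output:} A set of nodes that is feasible for $X$.
\begin{algorithmic}[1]
\STATE If $X=\{t\}$, return the nodes of a cheapest $r$--$t$ dipath.
\STATE Partition $X$ arbitrarily into $Y$ and $Z$, of sizes $\lceil|X|/2\rceil$ and $\lfloor|X|/2\rfloor$.
\STATE $S_1\gets\dst(c,Y)\cup\dst(c,Z)$.
\STATE $D\gets\max\{c(S_1)/\alpha,\ \max_{t\in X}d_c(t)\}$, where $\alpha:=6\lceil\log|X|\rceil+1$.\label{line:radius}
\STATE Apply Lemma~\ref{lem:split} with radius $D$ to get $P,X_1,\ldots,X_h$.
\STATE $S_2\gets P\cup\bigcup_{i=1}^h\dst(c_P,X_i)$.
\STATE Return the cheaper of $S_1$ and $S_2$ with respect to $c$.
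\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}[Cost]\label{lem:cost}
For all $c$ and all non-empty $X$, the set $\dst(c,X)$ is feasible for $X$ and costs
at most $\alpha\cdot\opt(c,X)$, where $\alpha=6\lceil\log|X|\rceil+1$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. For $|X|=1$ the output is optimal. Let $|X|\geq2$ and
write $\opt:=\opt(c,X)$. Every recursive call has at most
$\lceil|X|/2\rceil\leq2^{\lceil\log|X|\rceil-1}$ terminals, so it returns a feasible
$(\alpha-6)$-approximate solution of its instance. Hence $S_1$ is feasible for $X$,
and by Lemma~\ref{lem:split}(a) so is $S_2$. Moreover,
\[
c(S_1)\leq(\alpha-6)\big(\opt(c,Y)+\opt(c,Z)\big)\leq2\alpha\cdot\opt.
\]
Together with \eqref{eq:ball}, this shows $D\leq2\opt$.

If $D<\opt$, then $c(S_1)\leq\alpha D<\alpha\cdot\opt$. If $D\geq\opt$, then
Lemma~\ref{lem:split} gives
\[
c(S_2)=c(P)+c_P(S_2)\leq3D+(\alpha-6)\sum_{i=1}^h\opt(c_P,X_i)
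\leq6\opt+(\alpha-6)\opt=\alpha\cdot\opt.
\]
In both cases the cheaper of the two sets costs at most $\alpha\cdot\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cost} gives the ratio. The recursion has depth at most
$\ell:=\lceil\log k\rceil$. The children of a call on $X$ have at most $2|X|$
terminals in total, so the calls at depth $j$ have at most $2^jk$ terminals in
total. Each call has a terminal, so there are at most
$\sum_{j=0}^{\ell}2^jk<4k^2$ calls. Each call needs one shortest-path computation
and at most one separator. Every cost or radius that occurs is a sum of input
costs, possibly divided by an integer at most $6\ell+1$. The algorithm is
therefore strongly polynomial.
\end{proof}

\section{Multi-rooted planar DST}

Now let $I$ be an instance with roots $r_1,\ldots,r_R$, which have cost zero, and
with optimal value $\opt$. A set $S$ is feasible if each terminal is reachable in
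$G[S]$ from some root. Delete the nodes that no root can reach, and let $d(v)$ be
the least cost of a dipath from a root to $v$.

Identifying the roots may destroy planarity, so we first buy enough nodes to make
it a contraction. The idea of linking the shortest-path trees by edges that need
not be usable by any dipath is from \cite[Section 4]{FM23}. We use it once, before
the recursion starts.

\begin{lemma}[Merging the roots]\label{lem:merge}
Let $D\geq\max_{t\in X}d(t)$ and $B:=\{v:d(v)\leq D\}$. In polynomial time we can
construct a feasible single-rooted planar instance $I'$ with at most $k$ terminals
such that:
\begin{itemize}
\item[(a)] any solution of $I'$ can be turned in polynomial time into a solution of
$I$ that costs at most $2(R-1)D$ more;
\item[(b)] if $B$ contains an optimal solution of $I$, then the optimal value of
$I'$ is at most $\opt$.
\end{itemize}
\end{lemma}

\begin{proof}
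Dijkstra's algorithm, started from all roots at once, gives a spanning forest of
$G[B]$ that consists of one out-tree per root, in which the dipath to each $v$ costs
$d(v)$. Ignoring directions, add a set $J$ of at most $R-1$ edges of $G[B]$ to obtain
a spanning tree of every component of $G[B]$. Let $P$ consist of the roots and of
the nodes on the tree dipaths to the endpoints of the edges in $J$. Then
$c(P)\leq2(R-1)D$, and every node of $P$ is reachable from a root in $G[P]$.

The set $P$ meets each out-tree in a subtree, and $J$ links these subtrees. So $P$
induces a connected subgraph in each component of $G[B]$. Contract each of these
subgraphs to a node, and then identify the resulting nodes into one node $r$ of
cost zero. Contraction preserves planarity, and so does gluing disjoint planar
graphs at a single node. Let $I'$ be the instance on this graph with root $r$ and
terminals $X\setminus P$.

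A dipath in $G[B]$ from a root to a terminal outside $P$ becomes, from its last node
in $P$ onwards, a dipath from $r$ in $I'$. Applied to the tree dipaths, this shows
that $I'$ is feasible. Applied to an optimal solution inside $B$, it gives (b).
Conversely, a dipath from $r$ in $I'$ corresponds to a dipath of $G$ starting in
$P$. So replacing $r$ by $P$ in a solution of $I'$ gives a solution of $I$, which
proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For each of the at most $|V|$ values $D=d(v)$ with $D\geq\max_{t\in X}d(t)$, build
$I'$, solve it by Theorem~\ref{thm:main} (or take $\{r\}$ if it has no terminals),
and convert the result to a solution of $I$. Return the cheapest solution found. If
$S^*$ is a minimal optimal solution, then one of the values tried is
$D=\max_{v\in S^*}d(v)\leq\opt$. For this value $S^*\subseteq B$, so
Lemma~\ref{lem:merge} bounds the cost by
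$\big(2(R-1)+6\lceil\log k\rceil+1\big)\cdot\opt$.
\end{proof}

\section{Concluding Remarks}

The analysis of Algorithm~\ref{alg:dst} uses planarity only through
Lemma~\ref{lem:split}. An analogue of that lemma for minor-free digraphs, with any
constant in place of $3$, would give an $O(\log k)$-approximation there by the same
argument. Friggstad and Mousavi \cite{FM23} asked for such an approximation, and our
proof does not settle their question. It would also be interesting to know whether
planar DST admits a constant-factor approximation.

\appendix
\section{Proof of Theorem~\ref{thm:sep}}\label{app:sep}

\begin{proof}
If $H$ has at most three nodes, take the tree paths to all of them. Otherwise, drop
loops and parallel edges outside $T$, embed $H$ in the plane, and add edges until
every face is a triangle. Adding edges can only merge components, so it suffices to
treat this graph.

The duals of the edges outside $T$ form a spanning tree $T^*$ on the faces. Indeed,
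they connect all faces because $T$ has no cycle, and by Euler's formula their number
is one less than the number of faces. Assign each node of $X$ to one incident face.
Let $f$ be a weighted centroid of $T^*$, that is, a face such that each component of
$T^*-f$ is assigned at most $|X|/2$ nodes. Let $P$ be the node set of the paths in
$T$ from $r$ to the three corners of $f$.

Let $K$ be a component of $H-P$. No node of $K$ is incident to $f$, so it suffices
to show that all faces incident to nodes of $K$ lie in one component of $T^*-f$.
Suppose that two such faces $g$ and $g'$ do not. The $g$--$g'$ path in $T^*$ then
passes through $f$, so it crosses an edge $e\notin T$ on the boundary of $f$. The
cycle $Q$ in $T+e$ has all its nodes in $P$, and $e$ is its only edge crossed by
$T^*$. Hence $g$ and $g'$ lie on opposite sides of $Q$. But $K$ is connected and
disjoint from $Q$, so it lies on one side of $Q$ together with all its incident
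faces, a contradiction.
\end{proof}

\end{document}
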